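\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Minimal numbers of measurements for real PhaseLift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, for every $n,$ a family of $2n-1$ vectors in $\R^n$ such that PhaseLift recovers every real signal from its intensities. No method can work with fewer vectors. Thus the convex relaxation of real phase retrieval costs no additional measurements.

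For the version of PhaseLift without trace minimization, we show that exactly one more measurement is needed: the minimal number is $2n$ for all $n\geq 3.$ Equivalently, for $d\geq 2$ any $2d+1$ points of $\R P^d$ lie on a convex quadric, while some $2d+2$ points do not. This is the analogue for quadrics of Larman's conjecture on McMullen's problem.

We also recover all positive semidefinite matrices of rank at most $r\leq n/2$ from $2rn-2r^2+r$ intensities.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Balan, Casazza and Edidin \cite{BCE} says that for generic $a_1,\dots,a_N\in\R^n$ with $N=2n-1,$ every $x\in\R^n$ is determined up to sign by the intensities $\la a_i,x\ra^2,$ and that no smaller family has this property. Finding $x$ from its intensities is a non-convex problem. Its standard convex relaxation is PhaseLift, due to Cand\`es, Strohmer and Voroninski \cite{CSV}:
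\begin{equation}\label{T}
\text{minimize }\tr Z\quad\text{subject to}\quad Z\succeq 0,\quad \la a_i,Za_i\ra=\la a_i,x\ra^2,\quad 1\leq i\leq N.
\end{equation}
Demanet and Hand \cite{DH} and Cand\`es and Li \cite{CL} observed that, given enough random measurements, the objective function can be dropped:
\begin{equation}\label{F}
\text{find }Z\succeq 0\quad\text{such that}\quad \la a_i,Za_i\ra=\la a_i,x\ra^2,\quad 1\leq i\leq N.
\end{equation}
We say that one of these programs is {\it exact} for the family $(a_i)$ if, for every $x\in\R^n,$ its only solution is $Z=xx^T.$

\begin{prob}\label{problem}What is the least size of a family for which \eqref{T}, respectively \eqref{F}, is exact? In particular, can PhaseLift reach the bound $2n-1$?\end{prob}

By \cite{CL}, $Cn$ Gaussian vectors suffice with high probability if the constant $C$ is large enough. For complex signals Kech \cite{Ke} gave explicit families of $5n-6$ vectors, following the work of Chen et al.\ \cite{Ch} on pure states which are determined among all quantum states. For real signals, the point configurations of Ram\'irez Alfons\'in \cite{RA} give about $\frac52n$ vectors, by Proposition \ref{convex_position} below. We know of no better bound in the literature.

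We solve Problem \ref{problem} in all dimensions.

\begin{theo}\label{T_intro}For every $n\geq 1,$ the least size of a family in $\R^n$ for which \eqref{T} is exact equals $2n-1.$\end{theo}

The families are explicit (Theorem \ref{construction}). The program \eqref{F}, in contrast, never reaches the bound $2n-1$ once $n\geq 3.$

\begin{theo}\label{F_intro}For every $n\geq 3,$ the least size of a family in $\R^n$ for which \eqref{F} is exact equals $2n.$\end{theo}

For $n\leq 2$ the answer is $2n-1,$ since this many intensities can determine an arbitrary symmetric matrix. In both theorems the recovery is stable under noise and under small perturbations of the family (Proposition \ref{stability}), although we do not estimate how the stability constant depends on $n.$

The upper bounds extend to matrices of higher rank. Here $xx^T$ is replaced by a matrix $X\succeq 0,$ and $\la a_i,x\ra^2$ by $\la a_i,Xa_i\ra.$

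\begin{theo}\label{r_intro}Let $1\leq r\leq n/2.$ There is a family of $2rn-2r^2+r$ vectors in $\R^n$ for which \eqref{T} recovers every $X\succeq 0$ of rank at most $r.$ There is a family with one more vector for which \eqref{F} does so.\end{theo}

For $r\geq 2$ we do not claim that these numbers are minimal.

Theorem \ref{F_intro} is related to an old question in convex geometry. McMullen asked for the largest number $\nu(d)$ such that any $\nu(d)$ points in general position in $\R^d$ can be sent to the vertices of a convex polytope by a projective transformation. Larman \cite{La} proved that $\nu(d)\geq 2d+1$ and proposed the following.

\begin{conj}\label{Larman}For all $d\geq 2$ one has $\nu(d)=2d+1.$\end{conj}

This is known for $d\leq 4$ \cite{La,FLS}, and \cite{RA} gives an upper bound of about $\frac52d;$ see \cite{GMR} for a recent account. By a {\it convex quadric} in $\R P^d$ we mean the zero set of a non-zero quadratic form with at most one negative eigenvalue. Points in general position on a convex quadric are projectively equivalent to the vertices of a polytope. For this stronger property Larman's number is the right one.

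\begin{theo}\label{quadric_intro}Let $d\geq 2.$ Any $2d+1$ points of $\R P^d$ lie on a convex quadric. There exist $2d+2$ points in general position which lie on no convex quadric.\end{theo}

The first assertion strengthens Larman's theorem. The second one is what Conjecture \ref{Larman} would imply for quadrics. We do not prove the conjecture itself.

\smallskip

Here is the plan of the paper.

In Section \ref{kernels} we express exactness in terms of the kernel of the measurement map, and deduce stability.

In Section \ref{rank_one} we prove Theorem \ref{T_intro}. Signals are treated as polynomials, and the Euclidean structure is chosen so that the trace becomes a Sobolev energy.

Section \ref{higher_rank} extends the construction to higher rank, using Wronskians.

In Section \ref{elimination} we trade the objective function for one additional measurement. We add a redundant vector and then perturb the family, so that the linear relation among the measurements turns into the trace.

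Section \ref{lower_bound} contains the lower bound in Theorem \ref{F_intro}. We find a real quadric of rank at most three through any $2n-1$ points.

In Section \ref{consequences} we treat tight frames and orthonormal bases, and prove Theorem \ref{quadric_intro}.

The Appendix contains a proof of a known lemma on simplicial cells.

\section{Kernels of measurement maps}
\label{kernels}

Let $\Sym_n$ be the space of real symmetric $n\times n$ matrices. A family $a_1,\dots,a_N\in\R^n$ defines a linear map
$$\cA:\Sym_n\to\R^N,\qquad \cA(Q)=(\la a_i,Qa_i\ra)_{1\leq i\leq N}.$$
Denote by $\cC_r\subset\Sym_n$ the set of matrices with at most $r$ negative eigenvalues. It is closed and stable under multiplication by positive numbers. Criteria of the following kind are standard, cf.\ \cite{Ch,Ke}.

\begin{lemma}\label{criterion}1) The program \eqref{T} recovers every $X\succeq 0$ of rank at most $r$ if and only if $\tr Q>0$ for all non-zero $Q\in\cC_r\cap\Ker\cA.$

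2) The program \eqref{F} does so if and only if $\cC_r\cap\Ker\cA=\{0\}.$\end{lemma}

\begin{proof}The set $\cC_r$ consists exactly of the differences $Z-X$ with $Z,X\succeq 0$ and $\rk X\leq r.$ Indeed, such a difference is non-negative on the subspace $\Ker X$ of codimension at most $r,$ and the converse follows from the spectral theorem. Further, $Z\succeq 0$ is feasible for the data of $X$ if and only if $Z-X\in\Ker\cA.$ Both assertions follow.\end{proof}

\begin{prop}\label{stability}Each of the two conditions in Lemma \ref{criterion} is open in $(a_1,\dots,a_N).$ If the first one holds, then there is a constant $C$ such that
\begin{equation}\label{stable}\|Z-X\|\leq C\bigl(\|\cA(Z)-\cA(X)\|+\max(0,\tr Z-\tr X)\bigr)\end{equation}
for all $Z,X\succeq 0$ with $\rk X\leq r.$ If the second one holds, the term with the traces can be omitted.\end{prop}

\begin{proof}The first condition means that $\|\cA(Q)\|+\max(0,\tr Q)$ is positive on the compact set $\{Q\in\cC_r\mid \|Q\|=1\}.$ The second one means the same for $\|\cA(Q)\|.$ Both functions are positively homogeneous in $Q,$ and continuous in $Q$ and the $a_i.$\end{proof}

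Suppose, for instance, that the data have an error of norm at most $\delta,$ and that we minimize the trace over all $Z\succeq 0$ which fit the data within $\delta.$ Then \eqref{stable} gives $\|Z-X\|\leq 2C\delta.$

We also recall the lower bound from \cite{BCE}.

\begin{lemma}\label{two_hyperplanes}Suppose that all $a_i$ lie in the union of two hyperplanes $v^{\perp}$ and $v'^{\perp}.$ Then $Q=vv'^T+v'v^T$ is a non-zero element of $\Ker\cA,$ and $\pm Q\in\cC_1.$ In particular, neither program is exact when $N\leq 2n-2.$\end{lemma}

\begin{proof}We have $\la a,Qa\ra=2\la a,v\ra\la a,v'\ra.$ This form is non-zero and vanishes on both hyperplanes, which gives the first assertion. The numbers $\tr Q$ and $\tr(-Q)$ cannot both be positive, so both conditions of Lemma \ref{criterion} fail. Finally, any $2n-2$ vectors lie in a union of two hyperplanes.\end{proof}

\section{Recovery from $2n-1$ intensities}
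\label{rank_one}

Let $P_n$ be the space of real polynomials in $t$ of degree less than $n.$ Equip it with the inner product
\begin{equation}\label{sobolev}\la p,q\ra=\int_0^1(pq+p'q')\,dt,\end{equation}
and identify it with $\R^n$ by means of an orthonormal basis. Any $Z\succeq 0$ can be written as a finite sum $\sum_kz_kz_k^T$ with $z_k\in P_n.$ Then $\tr Z=\sum_k\|z_k\|^2$ and $\la a,Za\ra=\sum_k\la a,z_k\ra^2.$

Sampling of polynomials is a familiar source of small phase retrieval frames, see for example \cite{BH}. We combine it with a classical inequality, known in quantum chemistry as the Hoffmann-Ostenhof inequality \cite{HO}.

\begin{lemma}\label{energy}Let $x,z_1,\dots,z_m\in P_n$ satisfy $\sum_kz_k^2=x^2.$ Then
$$\sum_k\int_0^1(z_k')^2\,dt\geq\int_0^1(x')^2\,dt,$$
and equality holds only if $\sum_kz_kz_k^T=xx^T.$\end{lemma}

\begin{proof}If $x=0,$ then all $z_k$ vanish. Let $x\ne 0.$ Differentiating the hypothesis, we get $\sum_kz_kz_k'=xx'.$ Hence
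$$\sum_k(xz_k'-x'z_k)^2=x^2\Bigl(\sum_k(z_k')^2-(x')^2\Bigr).$$
So the polynomial in the large brackets is non-negative, which proves the inequality. If its integral is zero, then it vanishes identically, and each $z_k/x$ is a constant $c_k.$ The hypothesis gives $\sum_kc_k^2=1,$ whence $\sum_kz_kz_k^T=xx^T.$\end{proof}

\begin{theo}\label{construction}Let $t_1,\dots,t_{2n-1}$ be distinct real numbers. Define $a_i\in P_n$ by the condition $\la a_i,p\ra=p(t_i)$ for all $p\in P_n.$ Then \eqref{T} is exact for $a_1,\dots,a_{2n-1}.$\end{theo}

\begin{proof}Let $Z=\sum_kz_kz_k^T$ be feasible for the signal $x.$ The polynomial $\sum_kz_k^2-x^2$ has degree at most $2n-2$ and vanishes at $2n-1$ points, so it is zero. By \eqref{sobolev},
$$\tr Z-\tr(xx^T)=\sum_k\int_0^1(z_k')^2\,dt-\int_0^1(x')^2\,dt.$$
By Lemma \ref{energy}, this number is positive unless $Z=xx^T.$\end{proof}

Together with Lemma \ref{two_hyperplanes}, this proves Theorem \ref{T_intro}.

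\section{Matrices of higher rank}
\label{higher_rank}

Fix $1\leq r\leq n/2,$ and replace \eqref{sobolev} by the inner product
\begin{equation}\label{sobolev_r}\la p,q\ra=\int_0^1(pq+p^{(r)}q^{(r)})\,dt.\end{equation}
With $t_i$ as above, define $a_{i,j}\in P_n$ by
\begin{equation}\label{jets}\la a_{i,j},p\ra=p^{(j)}(t_i),\qquad 0\leq j\leq r-1,\quad 1\leq i\leq 2n-1-4j.\end{equation}
There are $2rn-2r^2+r$ of these vectors. For $r=1$ we get the family of Theorem \ref{construction}.

\begin{theo}\label{construction_r}For the family \eqref{jets}, the program \eqref{T} recovers every $X\succeq 0$ of rank at most $r.$\end{theo}

\begin{proof}To a matrix $Q=\sum_k\pm q_kq_k^T$ we attach the symmetric polynomial
$$F_Q(s,t)=\sum_k\pm q_k(s)q_k(t).$$
It depends only on $Q,$ and the dependence is linear. For $m\geq 1$ put
$$W_m(Q)=\bigl((\partial_s^{\alpha}\partial_t^{\beta}F_Q)|_{s=t}\bigr)_{0\leq\alpha,\beta<m}
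=\Bigl(\sum_k\pm q_k^{(\alpha)}q_k^{(\beta)}\Bigr)_{0\leq\alpha,\beta<m},$$
and $\Delta_m(Q)=\det W_m(Q)\in\R[t].$ If $Q\succeq 0,$ then by the Cauchy--Binet formula $\Delta_m(Q)$ is the sum of the squared Wronskians of all $m$-element subfamilies of $(q_k).$ Polynomials are linearly dependent exactly when their Wronskian is zero. Therefore, for $Q\succeq 0,$
\begin{equation}\label{wronskian}\Delta_m(Q)\geq 0\ \text{ on }\R,\qquad\text{and}\qquad \Delta_m(Q)=0\iff\rk Q<m.\end{equation}

Let $Z\succeq 0$ have the same data as $X,$ and suppose that $\tr Z\leq\tr X.$ Put $Q=Z-X.$ We show that $Q=0$ in three steps.

\smallskip

{\noindent\it Step 1.} We claim that $(s-t)^{2r}$ divides $F_Q.$

Suppose that $F_Q=(s-t)^{2j}G$ for some $j<r.$ Then $G$ is symmetric and has degree at most $n-1-2j$ in each variable. We have
$$(\partial_s^j\partial_t^jF_Q)|_{s=t}=(-1)^j(2j)!\,G(t,t).$$
The value of the left side at $t_i$ is $\la a_{i,j},Qa_{i,j}\ra=0.$ So $G(t,t)$ has $2n-1-4j$ zeros and degree at most $2n-2-4j,$ and must vanish. Hence $s-t$ divides $G.$ The quotient is antisymmetric, so $(s-t)^2$ divides $G.$ The claim follows by induction on $j.$

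\smallskip

{\noindent\it Step 2.} We claim that $\rk Z\leq r.$

By Step 1, the matrices $W_{r+1}(Z)$ and $W_{r+1}(X)$ agree except possibly in the entry $(r,r).$ Denote the difference of these entries by $g\in\R[t].$ Then
$$\Delta_r(Z)=\Delta_r(X),\qquad \Delta_{r+1}(Z)=\Delta_{r+1}(X)+g\Delta_r(X)=g\Delta_r(X).$$
If $\rk X<r,$ the first equality and \eqref{wronskian} give $\rk Z<r.$ If $\rk X=r,$ the second equality and \eqref{wronskian} give $g\geq 0.$ Since $F_Q(t,t)=0,$ formula \eqref{sobolev_r} shows that
$$\int_0^1g\,dt=\tr Z-\tr X\leq 0.$$
Hence $g=0.$ Thus $\Delta_{r+1}(Z)=0,$ and $\rk Z\leq r.$

\smallskip

{\noindent\it Step 3.} By Step 2, the rank $m$ of $Q$ is at most $2r.$ Suppose that $m\geq 1,$ and write $Q=\sum_{k=1}^m\pm q_kq_k^T$ with linearly independent $q_k.$ Up to sign, $\Delta_m(Q)$ is the square of their Wronskian, so it is non-zero. But the first row of $W_m(Q)$ involves only derivatives of order at most $2r-1,$ and it vanishes by Step 1. This contradiction shows that $Q=0.$\end{proof}

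\section{Elimination of the trace}
\label{elimination}

We keep the notation of Section \ref{higher_rank} and write $a_i=a_{i,0}.$ Choose one more real number $t_{2n},$ different from $t_1,\dots,t_{2n-1},$ and let $a_{2n}$ represent evaluation at $t_{2n}.$ Put
$$\mu_i=\prod_{j\ne i}(t_i-t_j)^{-1},\qquad 1\leq i\leq 2n.$$
By Lagrange interpolation, $\sum_i\mu_if(t_i)=0$ whenever $\deg f\leq 2n-2.$ Applying this to $f=p^2$ with $p\in P_n,$ we obtain
\begin{equation}\label{relation}\sum_{i=1}^{2n}\mu_ia_ia_i^T=0.\end{equation}
The vectors $a_1,\dots,a_n$ form a basis. Let $b_1,\dots,b_n$ be the dual basis, so that $\sum_{i\leq n}a_ib_i^T=I.$ For $\epsilon\in\R$ define
$$a_i^{\epsilon}=\begin{cases}a_i+\dfrac{\epsilon}{2\mu_i}b_i&\text{for }1\leq i\leq n;\\[2mm]
a_i&\text{for }n<i\leq 2n.\end{cases}$$

\begin{theo}\label{perturbation}Consider the family which consists of $a_1^{\epsilon},\dots,a_{2n}^{\epsilon}$ and the vectors $a_{i,j}$ with $j\geq 1.$ For all sufficiently small $\epsilon\ne 0,$ the program \eqref{F} for this family recovers every $X\succeq 0$ of rank at most $r.$\end{theo}

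\begin{proof}It follows from \eqref{relation} that
\begin{equation}\label{limit}\frac1{\epsilon}\sum_{i=1}^{2n}\mu_ia_i^{\epsilon}(a_i^{\epsilon})^T=I+\frac{\epsilon}4\sum_{i=1}^n\frac{b_ib_i^T}{\mu_i}.\end{equation}
Assume that the assertion is false. By Lemma \ref{criterion}, there are non-zero numbers $\epsilon_k\to 0$ and matrices $Q_k\in\cC_r$ of norm $1,$ such that $Q_k$ lies in the kernel of the measurement map of the family with parameter $\epsilon_k.$ Passing to a subsequence, we have $Q_k\to Q,$ where $Q\in\cC_r$ is non-zero and lies in the kernel for the family \eqref{jets}. By Theorem \ref{construction_r} and Lemma \ref{criterion}, $\tr Q>0.$

Now take the trace of the product of \eqref{limit} with $Q_k,$ for $\epsilon=\epsilon_k.$ The left side gives zero, so $\tr Q_k=O(\epsilon_k).$ Hence $\tr Q=0,$ which is a contradiction.\end{proof}

Theorems \ref{construction_r} and \ref{perturbation} give Theorem \ref{r_intro}. The case $r=1$ is the upper bound in Theorem \ref{F_intro}.

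\section{Quadrics of rank three through $2n-1$ points}
\label{lower_bound}

We say that vectors in $\R^n$ are in {\it general position} if any $n$ of them are linearly independent.

\begin{theo}\label{rank_three}Let $n\geq 3.$ For any $a_1,\dots,a_{2n-1}\in\R^n$ there exists a non-zero $Q\in\cC_1$ of rank at most three such that $\la a_i,Qa_i\ra=0$ for all $i.$\end{theo}

\begin{proof}If some $n$ of the vectors are dependent, then they lie in a hyperplane, and so do the remaining $n-1.$ In this case Lemma \ref{two_hyperplanes} applies. So we assume that the vectors are in general position. We are free to renumber them and to change their signs.

We look for $Q$ such that
\begin{equation}\label{ansatz}\la a,Qa\ra=\la a,z\ra^2-\la a,y\ra\la a,u\ra,\qquad a\in\R^n,\end{equation}
where $y,z,u\in\R^n$ and $y,z$ are linearly independent. Such a form has rank at most three. Its restriction to $y^{\perp}$ is non-negative and non-zero, so that $Q\in\cC_1\setminus\{0\}.$

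\smallskip

{\noindent\it Step 1.} We choose the plane spanned by $y$ and $z.$

Let $v_1,\dots,v_n$ be the basis dual to $a_1,\dots,a_n.$ By Lemma \ref{simplicial} we can arrange that
\begin{equation}\label{positive}\la a_j,v_k\ra>0\qquad\text{for }k\leq n<j.\end{equation}
Take a non-zero vector $v'$ orthogonal to the $n-1$ vectors $a_{n+1},\dots,a_{2n-1}.$ The numbers $\la a_k,v'\ra,$ $k\leq n,$ are non-zero. As $n\geq 3,$ two of them have the same sign. Condition \eqref{positive} is preserved by permutations of $1,\dots,n,$ so we can assume that this happens for $k=1,2.$

Put $R=\{1,2\}\cup\{n+1,\dots,2n-1\}.$ This set has $n+1$ elements. Hence there is a linear relation
$$\sum_{i\in R}w_ia_i=0,$$
unique up to a factor, and all its coefficients are non-zero. Pairing it with $v',$ we find that $w_1\la a_1,v'\ra+w_2\la a_2,v'\ra=0.$ Therefore
\begin{equation}\label{opposite}w_1w_2<0.\end{equation}

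\smallskip

{\noindent\it Step 2.} We choose $y$ and $z.$

Put $z=v_2-v_1$ and $y_s=(1-s)v_1+sv_2.$ For $0<s<1$ consider the function
$$\varphi(s)=\sum_{i\in R}w_i\frac{\la a_i,z\ra^2}{\la a_i,y_s\ra}
=\frac{w_1}{1-s}+\frac{w_2}{s}+\sum_{j>n}w_j\frac{\la a_j,z\ra^2}{\la a_j,y_s\ra}.$$
By \eqref{positive}, the last sum is continuous on the closed interval $[0,1].$ By \eqref{opposite}, the function $\varphi$ tends to infinities of opposite signs at the two ends. So $\varphi(s_0)=0$ for some $s_0\in(0,1).$ Put $y=y_{s_0}.$ The vectors $y$ and $z$ are linearly independent.

\smallskip

{\noindent\it Step 3.} We choose $u.$

The map $u\mapsto(\la a_i,u\ra)_{i\in R}$ is injective, so its image is the whole hyperplane $\{\xi\in\R^R\mid\sum_iw_i\xi_i=0\}.$ Since $\varphi(s_0)=0,$ there exists $u$ with
$$\la a_i,u\ra=\frac{\la a_i,z\ra^2}{\la a_i,y\ra}\qquad\text{for all }i\in R.$$
Then the form \eqref{ansatz} vanishes at $a_i$ for $i\in R.$ The remaining vectors $a_3,\dots,a_n$ are orthogonal to both $y$ and $z,$ so it vanishes at them as well.\end{proof}

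By Lemma \ref{criterion}, the program \eqref{F} is not exact for any family of $2n-1$ vectors, and hence for any smaller family. This completes the proof of Theorem \ref{F_intro}.

\section{Tight frames, orthonormal bases and convex position}
\label{consequences}

Recall that a family is a {\it tight frame} if $\sum_ia_ia_i^T$ is a positive multiple of $I.$ For a tight frame the data determine $\tr Z,$ so the programs \eqref{T} and \eqref{F} have the same solutions.

\begin{cor}Let $n\geq 3.$

1) The least size of a tight frame in $\R^n$ for which PhaseLift is exact equals $2n.$

2) The least number of orthonormal bases of $\R^n$ for whose union PhaseLift is exact equals three.\end{cor}

\begin{proof}1) The lower bound follows from Theorem \ref{F_intro}. Conversely, take $2n$ vectors for which \eqref{F} is exact. They span $\R^n$ by Lemma \ref{two_hyperplanes}, so $S=\sum_ia_ia_i^T$ is invertible. The condition $\cC_1\cap\Ker\cA=\{0\}$ is invariant under invertible linear changes of the family, by the law of inertia. Hence it holds for the tight frame $(S^{-1/2}a_i).$

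2) For two orthonormal bases, one of the $2n$ measurements is a linear combination of the others. So two bases do not suffice, by Theorem \ref{rank_three}.

To construct three bases we use orthogonal polynomials, as in \cite{Ja,CHKST}. Equip $P_n$ with the inner product $\int_0^1pq\,dt,$ and let $L_0,L_1,\dots$ be the orthonormal polynomials on $[0,1].$ For each real $c,$ the polynomial $L_n-cL_{n-1}$ has $n$ distinct real zeros \cite[\S 3.3]{Sz}. By the Christoffel--Darboux formula, the inner product of the vectors representing evaluation at $s\ne t$ is a constant multiple of
$$\frac{L_n(s)L_{n-1}(t)-L_{n-1}(s)L_n(t)}{s-t}.$$
Hence the normalized evaluation vectors at these zeros form an orthonormal basis. Take the bases for $c=0$ and $c=1.$ Since $L_n$ and $L_{n-1}$ have no common zero, they involve $2n$ distinct points. As the third basis take one which diagonalizes the form $\int_0^1(p')^2\,dt.$

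If $Z=\sum_kz_kz_k^T$ is feasible for $x,$ then the first two bases give $\sum_kz_k^2=x^2.$ The third one gives equality in Lemma \ref{energy}. Thus $Z=xx^T.$\end{proof}

\begin{proof}[Proof of Theorem \ref{quadric_intro}]Put $n=d+1,$ and represent points of $\R P^d$ by vectors $a_i\in\R^n.$ The points lie on a convex quadric if and only if $\cC_1\cap\Ker\cA\ne\{0\}.$ So the first assertion is Theorem \ref{rank_three}. The second one is Theorem \ref{perturbation} for $r=1.$ Indeed, the vectors $a_1,\dots,a_{2n}$ used there are in general position, because a non-zero element of $P_n$ has fewer than $n$ zeros. The same then holds for $a_1^{\epsilon},\dots,a_{2n}^{\epsilon}$ when $\epsilon$ is small.\end{proof}

Finally, we justify the relation with McMullen's problem stated in the Introduction.

\begin{prop}\label{convex_position}Let $N>n,$ and let $a_1,\dots,a_N\in\R^n$ be in general position. Suppose that $\cC_1\cap\Ker\cA\ne\{0\}.$ Then, after changes of signs, the $a_i$ generate a pointed cone, and each of them spans an extreme ray of it.\end{prop}

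\begin{proof}Take a non-zero $Q\in\cC_1\cap\Ker\cA,$ and write $\la a,Qa\ra=\|Ba\|^2-\la a,y\ra^2$ for some matrix $B$ and vector $y.$ The function $g(a)=\la a,y\ra-\|Ba\|$ is concave and positively homogeneous. Choose the signs so that $\la a_i,y\ra\geq 0.$ Then $g(a_i)=0$ for all $i,$ and so $g\geq 0$ on the cone $K$ generated by the $a_i.$

If some $a_j$ were in the interior of $K,$ then by concavity $g$ would vanish on all of $K.$ This would force $Q=0.$ So every $a_j$ lies on the boundary of $K.$

By general position, an expression of $a_j$ as a non-negative combination of the other vectors has at least $n$ non-zero terms, and would put $a_j$ in the interior of $K.$ Similarly, a non-trivial non-negative relation among the $a_i$ would give $K=\R^n.$ Both are impossible, which proves the assertion.\end{proof}

A bounded hyperplane section of this cone is a polytope whose vertices are the given points. Hence any configuration which gives an upper bound in McMullen's problem also gives a family for which \eqref{F} is exact.

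\appendix

\section{Simplicial cells of real arrangements}

The following lemma says that a generic arrangement of real hyperplanes has a simplicial cell. It is due to Camion \cite{Ca} and Shannon \cite{Sh}.

\begin{lemma}\label{simplicial}Let $N\geq n,$ and let $a_1,\dots,a_N\in\R^n$ be in general position. After renumbering and changes of signs, the basis $v_1,\dots,v_n$ dual to $a_1,\dots,a_n$ satisfies $\la a_j,v_k\ra>0$ for all $k\leq n<j.$\end{lemma}

\begin{proof}Let $\mathcal V$ be the set of vectors $v$ which satisfy $\la a_1,v\ra=1$ and are orthogonal to $n-1$ of the other $a_i.$ It is finite and non-empty. Choose a linear functional $h$ which is non-zero on each of the finitely many lines orthogonal to $n-1$ of the $a_i.$ Let $v_1$ maximize $h$ on $\mathcal V.$

Renumber the vectors so that $v_1$ is orthogonal to $a_2,\dots,a_n,$ and complete $v_1$ to the dual basis. For $2\leq k\leq n,$ change the signs of $a_k$ and $v_k$ if necessary to get $h(v_k)>0.$ For $j>n,$ choose the sign of $a_j$ so that $\la a_j,v_1\ra>0.$

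Let $j>n$ and $2\leq k\leq n.$ By general position, $\la a_j,v_k\ra\ne 0.$ If this number were negative, then $v_1+cv_k$ would be orthogonal to $a_j$ for some $c>0.$ This vector is also orthogonal to the $n-2$ vectors $a_i$ with $2\leq i\leq n,$ $i\ne k,$ and its inner product with $a_1$ is $1.$ So it would belong to $\mathcal V,$ and $h$ would be larger on it than on $v_1.$ Hence $\la a_j,v_k\ra>0.$\end{proof}

\begin{thebibliography}{CHKST}

\bibitem[BCE]{BCE} R.~Balan, P.~Casazza, D.~Edidin, {\it On signal reconstruction without phase}, Appl. Comput. Harmon. Anal. 20 (2006).

\bibitem[BH]{BH} B.~Bodmann, N.~Hammen, {\it Stable phase retrieval with low-redundancy frames}, Adv. Comput. Math. 41 (2015).

\bibitem[Ca]{Ca} P.~Camion, {\it Modules unimodulaires}, J. Combin. Theory 4 (1968).

\bibitem[CL]{CL} E.~Cand\`es, X.~Li, {\it Solving quadratic equations via PhaseLift when there are about as many equations as unknowns}, Found. Comput. Math. 14 (2014).

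\bibitem[CSV]{CSV} E.~Cand\`es, T.~Strohmer, V.~Voroninski, {\it PhaseLift: exact and stable signal recovery from magnitude measurements via convex programming}, Comm. Pure Appl. Math. 66 (2013).

\bibitem[CHKST]{CHKST} C.~Carmeli, T.~Heinosaari, M.~Kech, J.~Schultz, A.~Toigo, {\it Stable pure state quantum tomography from five orthonormal bases}, Europhys. Lett. 115 (2016).

\bibitem[Ch]{Ch} J.~Chen, H.~Dawkins, Z.~Ji, N.~Johnston, D.~Kribs, F.~Shultz, B.~Zeng, {\it Uniqueness of quantum states compatible with given measurement results}, Phys. Rev. A 88 (2013).

\bibitem[DH]{DH} L.~Demanet, P.~Hand, {\it Stable optimizationless recovery from phaseless linear measurements}, J. Fourier Anal. Appl. 20 (2014).

\bibitem[FLS]{FLS} D.~Forge, M.~Las Vergnas, P.~Schuchert, {\it 10 points in dimension 4 not projectively equivalent to the vertices of a convex polytope}, European J. Combin. 22 (2001).

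\bibitem[GMR]{GMR} N.~Garc\'ia-Col\'in, L.~P.~Montejano, J.~L.~Ram\'irez Alfons\'in, {\it On the number of vertices of projective polytopes}, arXiv:1810.02671.

\bibitem[HO]{HO} M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, {\it ``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules}, Phys. Rev. A 16 (1977).

\bibitem[Ja]{Ja} P.~Jaming, {\it Uniqueness results in an extension of Pauli's phase retrieval problem}, Appl. Comput. Harmon. Anal. 37 (2014).

\bibitem[Ke]{Ke} M.~Kech, {\it Explicit frames for deterministic phase retrieval via PhaseLift}, Appl. Comput. Harmon. Anal. 45 (2018).

\bibitem[La]{La} D.~G.~Larman, {\it On sets projectively equivalent to the vertices of a convex polytope}, Bull. London Math. Soc. 4 (1972).

\bibitem[RA]{RA} J.~L.~Ram\'irez Alfons\'in, {\it Lawrence oriented matroids and a problem of McMullen on projective equivalences of polytopes}, European J. Combin. 22 (2001).

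\bibitem[Sh]{Sh} R.~W.~Shannon, {\it Simplicial cells in arrangements of hyperplanes}, Geom. Dedicata 8 (1979).

\bibitem[Sz]{Sz} G.~Szeg\H{o}, {\it Orthogonal polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, 1975.

\end{thebibliography}

\end{document}
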